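\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,slashed,hyperref}

\begin{document}

\begin{frontmatter}

\title{Heavy Neutrinos with an Electric Dipole Moment: Ionization in MoEDAL-MAPP and a Stronger Limit from Existing Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit the proposal to detect a heavy neutrino of mass $M$ through the ionization caused by its electric dipole moment (EDM) $eD$. Published projections reach $D=8\times10^{-17}$~cm for MoEDAL-MAPP and $10^{-17}$~cm for milliQan, using a classical stopping power linear in $D$. We show that the stopping power is instead $4\pi\alpha^2D^2n_em_e(1+\gamma^2)$. For a Dirac electron and a static dipole we prove that all higher orders in $D$ together change it by less than 2\% over the range relevant to MAPP. At a recent benchmark it is seven orders of magnitude below the published value, and the proposed track signal is absent. We then constrain the same model by other means. For the chiral couplings used in the MAPP study, a hypercharge dipole induces an electron EDM at two loops. At leading-logarithmic order and barring cancellations, this gives $D<3.4\times10^{-20}\,{\rm cm}\,(100\,{\rm GeV}/M)(2/L)^2$, where $L$ is the logarithm of the ratio of the new-physics and electroweak scales. For $L\geq2$ the limit is at least a thousand times below the MAPP projection.
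\end{abstract}

\begin{keyword}
Heavy neutrino \sep electric dipole moment \sep stopping power \sep LHC \sep MoEDAL \sep milliQan
\end{keyword}

\end{frontmatter}

\section{Introduction}

In this work we ask how much ionization the electric dipole moment (EDM) of a heavy neutrino produces, and how large that moment can be. Sher and Nie \cite{SherNie} suggested that a neutral particle with EDM $eD$ would leave a faint track. Sher and Stevens \cite{SherStevens} estimated that milliQan could reach $D\simeq10^{-17}$~cm in this way. Frank {\it et al.} \cite{Frank} extended the idea to an isodoublet neutrino at MoEDAL's MAPP detector. They projected a reach of $8\times10^{-17}$~cm with 300~fb$^{-1}$, for masses up to about 200~GeV.

These projections rest on a classical impulse calculation. In units $\hbar=c=1$ it gives the stopping power \cite{SherStevens,Frank}
\begin{equation}\label{classical}
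S_{\rm cl}=\pi\alpha\, n_e D\gamma ,
\end{equation}
where $n_e$ is the electron density and $\gamma=(1-\beta^2)^{-1/2}$. The most recent treatment is that of Arifeen {\it et al.} \cite{Arifeen}. As summarized in Ref.~\cite{Editorial}, it predicts a loss of order 10~keV/m for $D=10^{-16}$~cm and $\gamma\simeq2.3$, and finds such a particle detectable in principle in MAPP-1.

Dipolar particles have also been studied as dark-sector states, where scattering is computed with one-photon exchange \cite{Sigurdson,ChuSemmelrock,ChuKuo}. Chu, Kuo and Pradler \cite{ChuKuo} noted that light states of this kind scatter at most once in a beam-dump experiment. The one-photon cross section is thus known. It is quadratic in $D$, however, and cannot by itself rule out a non-perturbative term such as Eq.~\eqref{classical}. Our first result is an explicit bound on the sum of all higher orders, which rules it out. It follows that MAPP cannot see the proposed tracks, whatever the production cross section.

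Our second result replaces the projected reach by a much stronger limit. The top-quark EDM is constrained by the electron EDM that it induces \cite{Cirigliano,Fuyuto,Panico}. We apply that mechanism to the heavy neutrino, with published anomalous dimensions \cite{Panico,JMT} and the measurement \cite{JILA}
\begin{equation}\label{jila}
|d_e|<4.1\times10^{-30}\ e\,{\rm cm}\qquad(90\%\ {\rm C.L.}).
\end{equation}
To our knowledge this has not been done for the present model. The limit corresponds to $1/(eD)\sim10^3$~TeV. By comparison, the ionization projections and the collider limits on neutral dipoles \cite{Fortin,Arina} correspond to scales of order 1--10~TeV.

The paper is organized as follows. Section~2 recalls the MAPP signal criterion and Section~3 defines the model. We derive the ionization loss in Section~4 and its consequences for MAPP in Section~5. Section~6 gives the limits from existing data, and we conclude in Section~7.

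\section{The MAPP Signal Criterion}

We use the configuration of Ref.~\cite{Frank}. A particle crosses four plastic scintillator sections, each of length $\ell=75$~cm, and must produce 100 photons in every one. At $10^4$ photons per MeV, the threshold is $T_0=10$~keV per section. We model the plastic as CH with density 1.06~g/cm$^3$, so $n_e=3.43\times10^{23}$~cm$^{-3}$.

We write $m$ for the electron mass, take $D>0$, and set $D_{16}=D/(10^{-16}\,{\rm cm})$. With 7~TeV beams and $M\geq40$~GeV, the whole parameter range of Ref.~\cite{Frank} satisfies
\begin{equation}\label{range}
D\leq10^{-15}\ {\rm cm},\qquad \gamma\leq200 .
\end{equation}

\section{The Model and its Gauge-Invariant Form}

Let $s$, $c$ and $t$ be the sine, cosine and tangent of $\theta_W$, with $B=cA-sZ$ and $W^3=sA+cZ$. The interactions used in Ref.~\cite{Frank} have the form
\begin{equation}\label{lag}
{\cal L}=\bar N(i\slashed\partial-M)N-\frac i2\bar N\sigma^{\mu\nu}\gamma_5N\,(eDF_{\mu\nu}+d_ZZ_{\mu\nu})+\frac g{2c}Z_\mu\bar N_L\gamma^\mu N_L .
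\end{equation}
The factor $1/2$ makes $eD$ the physical EDM, as it is in Eq.~\eqref{classical}. The choice $|d_Z|=t\,eD$ in Ref.~\cite{Frank} follows Ref.~\cite{SherStevens}, where the dipole couples to hypercharge. In our convention this means $d_Z=-t\,eD$. We return to the other sign in Section~6.

In Eq.~\eqref{lag} the $Z$ current contains only $N_L$. Thus $N_L$ belongs to a doublet $L_4=(N,E_4)_L$ of hypercharge $-1/2$, while $N_R$ is a singlet. Both the mass and the dipole then require the Higgs field:
\begin{equation}\label{gauge}
{\cal L}\supset-y\bar L_4\tilde HN_R+\bar L_4\sigma^{\mu\nu}\left(C_BB_{\mu\nu}+C_W\tau^aW^a_{\mu\nu}\right)\tilde HN_R+{\rm h.c.}
\end{equation}
With $y$ real and $v=246$~GeV, we have $M=yv/\sqrt2$ and
\begin{equation}\label{match}
eD=-\sqrt2\,v\,{\rm Im}(cC_B+sC_W),\qquad d_Z=-\sqrt2\,v\,{\rm Im}(cC_W-sC_B).
\end{equation}
The hypercharge dipole is $C_W=0$.

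The text of Ref.~\cite{Frank} also describes the doublet as vector-like, in which case $N_R$ would appear in the $Z$ current too. We treat that version separately in Section~6.2. Sections~4 and~5 use only the photon coupling, so they apply to both versions and to an isosinglet.

\section{Ionization Loss of a Particle with an EDM}

\subsection{One-photon exchange}

Let $q=p'-p$ be the momentum transferred to $N$, and $Q^2=-q^2$. By the Gordon identity, $\bar u'\sigma^{\mu\nu}q_\nu\gamma_5u$ equals $(p+p')^\mu\,\bar u'\gamma_5u$ up to a phase. Since $\frac12\sum|\bar u'\gamma_5u|^2=Q^2$, the spin-averaged tensor of the dipole is $e^2D^2Q^2(p+p')^\mu(p+p')^\nu$. On any target, therefore,
\begin{equation}\label{equiv}
d\sigma=D^2Q^2\,d\sigma_0 ,
\end{equation}
where $d\sigma_0$ refers to a spinless projectile with unit charge and the same mass.

As in the classical calculation, we treat the electrons as free. A recoil energy $T$ then corresponds to $Q^2=2mT$, and \cite{Rossi}
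\[
\frac{d\sigma_0}{dT}=\frac{2\pi\alpha^2}{m\beta^2T^2}\left(1-\frac{\beta^2T}{T_{\max}}\right).
\]
We neglect the recoil of $N$, a correction of relative size $2m\gamma/M\lesssim0.5\%$, so that $T_{\max}=2m\beta^2\gamma^2$. Equation~\eqref{equiv} gives the known cross section
\begin{equation}\label{dsdT}
\frac{d\sigma}{dT}=\frac{4\pi\alpha^2D^2}{\beta^2T}\left(1-\frac{\beta^2T}{T_{\max}}\right),
\end{equation}
and hence the stopping power
\begin{equation}\label{SB}
S_0=n_e\int T\,d\sigma=4\pi\alpha^2D^2n_em\,(1+\gamma^2).
\end{equation}

\subsection{All orders in the dipole moment}

In the rest frame of $N$ the electron has energy $E=m\gamma$ and momentum $k=m\beta\gamma$. Its Hamiltonian is $H_0+V$, where
\[
H_0=-i\vec a\cdot\nabla+ma_0,\qquad V=\alpha D\,\vec\sigma\cdot\nabla\left(\rho*\frac1r\right).
\]
Here $\vec a$ and $a_0$ are the Dirac matrices, and $\vec\sigma$ acts on the spin of $N$. A point dipole is too singular for the Dirac equation, so we smear it with the normalized uniform density $\rho$ on a ball of radius $R$. The effective theory is thereby cut off at $1/R$.

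We shall show that the exact stopping power $S$ for this Hamiltonian obeys
\begin{equation}\label{main}
\left|\sqrt{S/S_0}-1\right|\leq\delta_1+\frac25k^2R^2
\end{equation}
whenever $\eta<1$, where
\begin{align}
\eta&=\alpha D\left[4(E+m+k)+\frac{\pi^2}{4R}\right],\label{eta}\\
\delta_1&=\frac{\alpha D}{1-\eta}\left[4\sqrt2\,\pi E+6\sqrt{\frac{2\pi k}R}\,\right].\label{delta}
\end{align}

\paragraph{Convergence of the Born series}
The potential satisfies $\|V(\vec x)\|\leq w(r)\equiv\alpha D/\max(r,R)^2$. Following Kato \cite{Kato}, we write $V=w^{1/2}Uw^{1/2}$ with $\|U\|\leq1$. At separation $\vec r$, the free resolvent $G=(H_0-E-i0)^{-1}$ has the kernel
\[
\left[E+ma_0+\left(k+\frac ir\right)\vec a\cdot\hat r\right]\frac{e^{ikr}}{4\pi r}.
\]
Its matrix norm is at most $(E+m+k)/(4\pi r)+1/(4\pi r^2)$. This majorant is the kernel of $(E+m+k)(-\nabla^2)^{-1}+\frac\pi2(-\nabla^2)^{-1/2}$. The Hardy and Kato inequalities \cite{Herbst} state that, on $L^2(\mathbb R^3)$,
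\[
\|r^{-1}(-\nabla^2)^{-1}r^{-1}\|\leq4,\qquad\|r^{-1/2}(-\nabla^2)^{-1/2}r^{-1/2}\|\leq\frac\pi2 .
\]
We use $w\leq\alpha D/r^2$ in the first term and $w\leq\alpha D/(Rr)$ in the second. The result is $\|w^{1/2}Gw^{1/2}\|\leq\eta$.

Let $\phi=e^{ikz}u$ be the incident wave, where $u^\dagger u=1$ and $u$ includes both spins. The scattered wave obeys $\psi_s=\psi_1-GV\psi_s$, with $\psi_1=-GV\phi$. After multiplication by $w^{1/2}$ the iteration of this equation converges in $L^2$, and
\begin{equation}\label{neumann}
\|w^{1/2}\psi_s\|\leq\frac{\|w^{1/2}\psi_1\|}{1-\eta}.
\end{equation}

\paragraph{The first-order wave}
We obtain $\psi_1$ by differentiating the first-order Coulomb wave \cite{Sommerfeld}. Put $\xi=r-z$ and define $h(\xi)$, up to a constant, by
\[
h'(\xi)=\frac{1-e^{ik\xi}}{2ik\xi}.
\]
Since $|\nabla\xi|^2=2\xi/r$, $\nabla^2\xi=2/r$ and $\partial_z\xi=-\xi/r$,
\[
(-\nabla^2-2ik\partial_z)h=-\frac2r\left[(\xi h')'-ik\xi h'\right]=\frac1r .
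\]
This solution is outgoing, because $e^{ikz}e^{ik\xi}=e^{ikr}$. From $G=(H_0+E)(-\nabla^2-k^2-i0)^{-1}$ we then find
\begin{equation}\label{psi1}
\psi_1=-\alpha D\,e^{ikz}\,\rho*\left[(2E-i\vec a\cdot\nabla)\,\vec\sigma\cdot\nabla h\right]u .
\end{equation}

We have $|h'|\leq\min(1/2,1/k\xi)$ and $|\xi h''|=|(\xi h')'-h'|\leq1$. The distance $b$ from the $z$ axis obeys $b^2=\xi(r+z)\leq2\xi r$. Therefore
\begin{align*}
\|\vec\sigma\cdot\nabla h\|^2&=\frac{2\xi}r|h'|^2\leq\min\left(1,\frac4{k^2b^2}\right),\\
\|(\vec a\cdot\nabla)(\vec\sigma\cdot\nabla)h\|&\leq\frac{2\xi}r|h''|+\frac2r|h'|\leq\frac3r .
\end{align*}
The integral of a product of two radially decreasing functions is largest when their centres coincide \cite{LiebLoss}. Hence, for any shift $\vec y$,
\begin{align*}
\int w(|\vec x+\vec y|)\min\left(1,\frac4{k^2b^2}\right)d^3x&\leq\int\frac{\pi\alpha D}b\min\left(1,\frac4{k^2b^2}\right)d^2b=\frac{8\pi^2\alpha D}k,\\
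\int w(|\vec x+\vec y|)\,\frac9{r^2}\,d^3x&\leq\frac{72\pi\alpha D}R .
\end{align*}
In the first line we used $w\leq\alpha D/r^2$ and integrated over $z$ before centring. Convolution with $\rho$ is an average over shifts. The triangle inequality applied to Eq.~\eqref{psi1}, together with Eq.~\eqref{neumann}, now gives
\begin{equation}\label{psis}
\|w^{1/2}\psi_s\|\leq\frac{(\alpha D)^{3/2}}{1-\eta}\left[2E\sqrt{\frac{8\pi^2}k}+\sqrt{\frac{72\pi}R}\,\right]=\sqrt{\frac{\alpha D}k}\;\delta_1 .
\end{equation}

\paragraph{The scattering amplitude}
The amplitude for a final plane wave $\phi'$ is $f=-(E/2\pi)\langle\phi'|V|\phi+\psi_s\rangle$. Subtracting the Born term $f_B$ leaves
\[
f-f_B=-\frac E{2\pi}\,{\cal A}\,U\,w^{1/2}\psi_s,\qquad {\cal A}\chi\equiv\langle\phi'|w^{1/2}|\chi\rangle .
\]
The operator ${\cal A}$ maps into square-integrable functions of the final direction $\hat n'$ and the final spins. Its norm can only increase if we drop the projection on positive-energy spinors and replace $w$ by $\alpha D/r^2$. The kernel of ${\cal AA}^\dagger$ is then the Fourier transform $2\pi^2\alpha D/(k|\hat n-\hat n'|)$. The norm of a positive symmetric kernel is at most its largest row integral, so $\|{\cal A}\|^2\leq8\pi^3\alpha D/k$. Equation~\eqref{psis} yields
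\begin{equation}\label{remainder}
\sum_{\rm final\ spins}\int|f-f_B|^2d\Omega\leq\frac{2\pi\alpha^2D^2}{\beta^2}\,\delta_1^2
\end{equation}
for every initial spin state.

\paragraph{The energy loss}
Scattering through an angle $\theta$ transfers the laboratory energy $T=k^2(1-\cos\theta)/m$. Thus $S=n_e(k^2/m)\|f\|_*^2$, where $\|f\|_*^2$ is $\sum\int(1-\cos\theta)|f|^2d\Omega$ averaged over initial spins. By Eq.~\eqref{dsdT}, the point-dipole Born amplitude $f_0$ has
\[
\|f_0\|_*^2=\frac{8\pi\alpha^2D^2}{\beta^2}\left(1-\frac{\beta^2}2\right)\geq\frac{4\pi\alpha^2D^2}{\beta^2}.
\]
Since $1-\cos\theta\leq2$, Eq.~\eqref{remainder} gives $\|f-f_B\|_*\leq\delta_1\|f_0\|_*$. Finally $f_B=\hat\rho f_0$, and the form factor of the ball obeys $|1-\hat\rho|\leq Q^2R^2/10\leq2k^2R^2/5$. The triangle inequality completes the proof of Eq.~\eqref{main}.

\subsection{Comparison with the classical result}

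Consider the range \eqref{range} and any radius with $D\leq R\leq10^{-14}$~cm. The lower end is the separation that charges $\pm e$ need in order to form the dipole. Then $ED\leq5.2\times10^{-3}$, $\eta<0.019$ and $\delta_1<0.0088$, while the form-factor term is below 0.0011. Hence $S$ agrees with $S_0$ to within 2\%. In the scintillator,
\begin{align}
S_0&=1.2\times10^{-4}\,(1+\gamma^2)\,D_{16}^2\ {\rm eV/m},\\
S_0/S_{\rm cl}&=4\alpha mD\,(\gamma+\gamma^{-1})=7.6\times10^{-8}\,(\gamma+\gamma^{-1})\,D_{16}.
\end{align}
At the benchmark of Ref.~\cite{Arifeen} the loss is $7\times10^{-4}$~eV/m, rather than about 10~keV/m.

The discrepancy has a simple origin. The classical integral is dominated by its smallest impact parameter, $b_{\min}^2=\alpha D/(2m\gamma\beta^2)$. The orbital angular momentum there is $kb_{\min}\simeq10^{-4}\sqrt{\gamma D_{16}}$ in units of $\hbar$, far too small for a trajectory to be defined. Using the quantum cutoff $b\sim1/k$ familiar from Coulomb scattering \cite{Jackson} restores the $D^2\gamma^2$ scaling of Eq.~\eqref{SB}.

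\section{Response of the MAPP Detector}

The mean loss comes from rare collisions, so we need the probability $p$ that $N$ loses at least $T_0$ in one section. If the individual losses satisfy $\sum_iT_i\geq T_0$, then $\sum_i\min(T_i/T_0,1)\geq1$. Taking the expectation and using Eq.~\eqref{dsdT}, we find
\begin{equation}\label{prob}
p\leq n_e\ell\int\min\left(\frac T{T_0},1\right)d\sigma\leq\frac{4\pi\alpha^2D^2n_e\ell}{\beta^2}\,\Phi\!\left(\frac{T_{\max}}{T_0}\right).
\end{equation}
Here $\Phi(x)=x$ for $x\leq1$ and $\Phi(x)=1+\ln x$ for $x>1$. The weight $\min(T/T_0,1)$ never exceeds $\Phi(T_{\max}/T_0)$. By Eq.~\eqref{remainder}, the higher orders therefore multiply the last expression by at most $(1+\delta_1/\sqrt2)^2<1.013$.

Set $u=\beta^2\gamma^2$ and $\kappa=2m/T_0=102.2$. Since $\beta^{-2}=1+1/u$ and $\Phi(x)\leq x$, we have $\Phi(\kappa u)/\beta^2\leq\Phi(\kappa u)+\kappa<119$ for $\gamma\leq200$. Also $4\pi\alpha^2D^2n_e\ell=1.72\times10^{-10}D_{16}^2$. The resulting bound holds for every velocity, so it applies to each section whatever happened in the earlier ones. For one section and for all four we obtain
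\begin{equation}\label{four}
p<2.1\times10^{-8}D_{16}^2,\qquad P_4<2\times10^{-31}D_{16}^8 .
\end{equation}
An exposure of 300~fb$^{-1}$ contains fewer than $3\times10^{16}$ inelastic collisions. Even if every one of them sent a heavy neutrino through MAPP, fewer than $10^{-6}$ ionization tracks would be expected anywhere in the range \eqref{range}.

Atomic binding cannot bridge this gap. The threshold is far above the carbon K edge at 0.28~keV. Softer collisions enter Eq.~\eqref{prob} only through their mean energy transfer, which Bethe's sum rule \cite{Bethe} equates to that of free electrons at the same momentum transfer.

Elastic nuclear recoils can be included at one-photon order through Eq.~\eqref{equiv}, which gives $d\sigma/dT\leq4\pi\alpha^2Z^2D^2/(\beta^2T)$. Summing over electrons, hydrogen and carbon replaces $n_e$ by $44n_e/7$, and $T_{\max}<7$~TeV gives $\Phi<21.4$. Thus $p<2.4\times10^{-8}D_{16}^2/\beta^2$. For $\beta\geq0.3$, the same extreme flux gives fewer than 0.02 tracks.

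Lowering the threshold helps only logarithmically for fast particles. For $T_0=100$~eV, $\ell=1$~m and $\gamma\leq1400$, Eq.~\eqref{prob} gives $p<6\times10^{-9}D_{16}^2/\beta^2$. A threefold coincidence in milliQan at $D=10^{-17}$~cm then has probability below $10^{-30}/\beta^6$.

A single hard collision could light several sections through its secondaries. That is a different signature from a faint track, and we do not estimate its reach. For elastic collisions in the scintillator its probability is below $10^{-7}D_{16}^2/\beta^2$ per incident neutrino.

\section{Limits from Existing Data}

\subsection{The induced electron EDM}

Suppose that the dipole operators in Eq.~\eqref{gauge} are generated at a scale $\Lambda$. At one loop they mix into
\[
C_{W\tilde W}|H|^2W^a_{\mu\nu}\tilde W^{a\mu\nu}+C_{B\tilde B}|H|^2B_{\mu\nu}\tilde B^{\mu\nu}+C_{W\tilde B}(H^\dagger\tau^aH)W^a_{\mu\nu}\tilde B^{\mu\nu},
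\]
and into the four-fermion term $C_4(\bar L_e^iN_R)\epsilon_{ij}(\bar L_4^je_R)$. These operators in turn mix into the electron EDM.

We take the anomalous dimensions from Eqs.~(2.7)--(2.9) and (2.15)--(2.18) of Ref.~\cite{Panico}, which builds on Ref.~\cite{JMT}. They are given there for a fermion that couples to $\tilde H$, with explicit colour number $N_c$ and hypercharges. Let $Y$ be the sum of its left- and right-handed hypercharges and $Q_f=Y/2+1/4$ its electric charge. With $\dot C=16\pi^2dC/d\ln\mu$ and $y_e=\sqrt2m/v$, the relevant terms are
\begin{align}
\dot C_{W\tilde W}&=-2gyN_c\,{\rm Im}\,C_W,\qquad \dot C_{B\tilde B}=-4g'yN_cY\,{\rm Im}\,C_B,\nonumber\\
\dot C_{W\tilde B}&=yN_c\,{\rm Im}(2gC_B+4g'YC_W),\qquad \dot C_4=12y_e(g'C_B+gC_W),\label{rge}\\
\dot d_e&=-2em\left(C_{W\tilde W}+3C_{B\tilde B}-\frac3{2sc}C_{W\tilde B}\right)+\sqrt2\,v\,e\,yN_cQ_f\,{\rm Im}\,C_4 .\nonumber
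\end{align}
Substituting the first four equations into the derivative of the last gives
\begin{multline}\label{second}
\ddot d_e=e\,m\,yN_c\Big\{\Big[24g'(Y+Q_f)+\frac{6g}{sc}\Big]{\rm Im}\,C_B\\
+\Big[4g+\frac{12gY}{c^2}+24gQ_f\Big]{\rm Im}\,C_W\Big\}.
\end{multline}
The running ends at the scale $\mu_0$ of the heaviest of $h$, $N$ and $E_4$. With $L=\ln(\Lambda/\mu_0)$, the leading contribution is $d_e=\frac12\ddot d_e\,(L/16\pi^2)^2$.

As a check, take the top quark, with $N_c=3$, $Y=5/6$ and $Q_f=2/3$. The coefficients of ${\rm Im}\,C_B$ and ${\rm Im}\,C_W$ in $\ddot d_e/(2emy)$ are then $9g(1+7t^2)/t$ and $15g(3+t^2)$. Both agree with Eq.~(2.25) of Ref.~\cite{Panico}.

The heavy neutrino has $N_c=1$, $Y=-1/2$ and $Q_f=0$. The four-fermion contribution vanishes, but the bosonic one survives:
\[
d_e=e\,m\,y\left(\frac L{16\pi^2}\right)^2\left[\frac{3(g^2-g'^2)}{g'}\,{\rm Im}\,C_B-g(1+3t^2)\,{\rm Im}\,C_W\right].
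\]
The Yukawa coupling is fixed by the mass. Using Eq.~\eqref{match}, we arrive at
\begin{equation}\label{de}
d_e=-\frac{mM}{v^2}\left(\frac L{16\pi^2}\right)^2\left[3(g^2-g'^2)\,eD-4e^2\left(eD+\frac{d_Z}t\right)\right].
\end{equation}
For the hypercharge dipole the second term is zero. With $g=0.652$ and $g'=0.357$, we find $|d_e|=3.0\times10^{-11}L^2(M/100\,{\rm GeV})\,eD$. Equation~\eqref{jila} then requires
\begin{equation}\label{limit}
D<3.4\times10^{-20}\ {\rm cm}\ \left(\frac{100\ {\rm GeV}}M\right)\left(\frac2L\right)^2 .
\end{equation}
The value $L=2$ corresponds to $\Lambda\simeq1$~TeV for $\mu_0=m_h$, and a higher scale strengthens the limit. Table~\ref{tab} compares it with the best reach quoted for each detector. The limit does not require $N$ to be long-lived.

\begin{table}[hbt]
\centering
\begin{tabular}{cccc}
\hline
$M$ (GeV) & Limit on $D$ (cm) & Gain over MAPP & Gain over milliQan\\
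\hline
45 & $7.5\times10^{-20}$ & $1.1\times10^3$ & $1.3\times10^2$\\
100 & $3.4\times10^{-20}$ & $2.4\times10^3$ & $2.9\times10^2$\\
200 & $1.7\times10^{-20}$ & $4.7\times10^3$ & $5.9\times10^2$\\
\hline
\end{tabular}
\caption{The limit \eqref{limit} for $L=2$, compared with the projections of $8\times10^{-17}$~cm \cite{Frank} and $10^{-17}$~cm \cite{SherStevens}. The latter was made for an isosinglet.}\label{tab}
\end{table}

Equation~\eqref{limit} has the usual qualifications of an indirect EDM limit. The omitted terms are of relative order $1/L$, so at $L=2$ it may shift by a factor of a few. Other sources of CP violation at $\Lambda$ could also cancel Eq.~\eqref{de}, although allowing $D=8\times10^{-17}$~cm would take a cancellation to one part in a thousand.

An additional $SU(2)$ dipole changes the coefficient as shown in Eq.~\eqref{de}, and the leading term vanishes at $d_Z\simeq0.70\,eD$. Reference~\cite{Frank} prints $d_Z=+t\,eD$ without fixing the sign convention for the photon field. If this were read in our convention, rather than as the hypercharge dipole, the leading-logarithmic limit would be eight times weaker and more sensitive to the omitted terms.

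\subsection{The vector-like doublet}

If both chiralities of $N$ lie in a doublet with a bare mass, the Yukawa coupling is absent and Eq.~\eqref{limit} does not apply. In the minimal model the doublet has the gauge interactions of a pure higgsino. Its charged member is heavier than $N$ only by a radiative splitting of about 0.3~GeV \cite{Thomas}. The hypercharge EDM is CP-odd, so it does not shift this splitting at first order, and it does not mediate $E_4\to N$ decays.

Nor can the EDM reduce the production rate. For a pair with momenta $p_1$ and $p_2$, the dipole current is proportional to $(p_1-p_2)^\mu\bar u\gamma_5v$, while the gauge current is $\bar u\gamma^\nu v$. Their spin-summed interference is proportional to
\[
{\rm Tr}\left[(\slashed p_1+M)\gamma_5(\slashed p_2-M)\gamma^\nu\right]=0 .
\]
At lowest electroweak order, the Drell--Yan rate is therefore at least the higgsino rate at every point in phase space, with or without initial-state jets.

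The ATLAS disappearing-track search excludes such higgsinos up to 225~GeV at 95\% C.L. \cite{ATLAS}. Reference~\cite{Frank} already requires the charged partner to be heavier than 100.8~GeV. Its whole mass window is thus closed for this version of the model, independently of $D$, provided the splitting keeps its radiative value.

\section{Conclusion}

We have shown that the ionization loss of a heavy neutral fermion with an EDM is given by Eq.~\eqref{SB}. For a static dipole and free electrons, Eq.~\eqref{main} bounds the sum of all higher orders in $D$. The loss is far below the classical estimate, and the track-based projections for MAPP and milliQan do not hold. This has no bearing on their searches for millicharged particles.

The model can nevertheless be tested well beyond those projections. For the chiral couplings of Eq.~\eqref{lag} with a hypercharge dipole, the electron EDM gives $D\lesssim(2$--$8)\times10^{-20}$~cm for masses from 200 down to 45~GeV, at leading-logarithmic order and barring cancellations. The minimal vector-like version is excluded in the same mass range by direct searches. Neither limit covers an isosinglet, for which missing-energy searches \cite{Fortin,Arina} remain the relevant collider probe.

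\end{document}
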